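\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\gl}{\mf{gl}}
\newcommand{\ttt}{\mf{t}}
\newcommand{\hG}{\widehat{G}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Computing the Zariski closure: a short proof]{Computing the Zariski
closure of a finitely generated matrix group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that de Graaf's algorithm for the Zariski closure of a
finitely generated subgroup of $\GL(n,\C)$ terminates and is correct. It uses
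neither linear representations of quotient groups nor the theorems of Burnside
and Schur on periodic linear groups. Instead we bound the orders of certain
roots of unity and differentiate the map $g\mapsto g^N$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, an {\em algebraic group} is a Zariski closed subgroup $H$ of
$\GL(n,\C)$. We write $H^\circ$ for its identity component and
$\Lie(H)\subset\gl(n,\C)$ for its Lie algebra. Our main reference for these
notions is \cite{borel}.

Suppose that we are given finitely many invertible matrices whose entries are
algebraic numbers. The problem is to compute the Zariski closure $G$ of the
group that they generate. Derksen, Jeandel and Koiran \cite{djk} gave the first
algorithm for this, and an elementary complexity bound was obtained in
\cite{nosan}. Both papers describe $G$ by polynomials. De Graaf \cite{graaf}
describes it by $\Lie(G)$ together with a representative of each component, and
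obtains an algorithm that needs no Gr\"obner bases. His main theorem
\cite[Theorem 5.1]{graaf} states that this algorithm terminates with the right
output. Here we give a simpler proof of that theorem.

The algorithm builds a connected subgroup $\hG\subset G$, and enlarges it
whenever it finds a product of generators having no positive power in $\hG$.
One has to show that $\hG=G^\circ$ once this no longer happens. In \cite{graaf}
it is first proved that $\hG$ is normal in $G$. Then $G/\hG$ is realized as a
matrix group by Chevalley's theorem. Finally Schur's theorem \cite{schur} is
applied, which says that a finitely generated periodic subgroup of $\GL(m,\C)$
is finite. The arguments in \cite{djk,nosan} also rest on a finiteness theorem
of this type for quotients (see the introduction of \cite{glsw}). The classical
proof of Schur's theorem has two parts: a count of roots of unity that bounds
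the exponent, and Burnside's theorem that a subgroup of $\GL(m,\C)$ of finite
exponent is finite (\cite[\S 36]{cr}).

Of all this we keep only the count of roots of unity. Applied to the given
matrices, it yields a single $N\geq 1$ with $g^N\in\hG$ for all $g$ in a dense
subgroup of $G$, and hence for all $g\in G$. Differentiating at the identity
gives $\Lie(G)\subset\Lie(\hG)$, from which termination and correctness follow
together. The facts on algebraic groups that enter this argument are ones that
are needed anyway to set up the algorithm.

The ingredients are known. The bound on roots of unity is the one from the
proof of Schur's theorem. Passing to a power of a matrix in order to remove the
torsion from the group generated by its eigenvalues is familiar from Borel's
neat elements (\cite[\S 17]{borel2}). Differentiating the power map is a
standard way to see that a complex algebraic group of finite exponent is
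finite. The closest earlier result that we know of is a generalization of
Schur's theorem by Corvaja \cite[\S 4]{corvaja}. Over a finitely generated field
of characteristic zero, it finds in any dense subsemigroup an element that
generates a connected algebraic group, and no positive power of which
stabilizes a given subvariety of smaller dimension. Another generalization, to
quotients of matrix semigroups by closed congruences, is in \cite{glsw}. We use
neither result. Our contribution is the direct proof of de Graaf's theorem.

Section \ref{sec:facts} lists the textbook facts that we use. Section
\ref{sec:in} and the first paragraph of Section \ref{sec:cyc} justify the two
subroutines of the algorithm. These are taken from \cite{graaf}, and are
included so that no result of that paper has to be assumed. The new proof
consists of Lemma \ref{lem:N} and the proof of Theorem \ref{thm:main}. The last
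section has some examples.

\section{Lie algebras, tori and their characters}\label{sec:facts}

A subalgebra of $\gl(n,\C)$ is {\em algebraic} if it is the Lie algebra of an
algebraic group. We write $G(g)$ for the Zariski closure of the cyclic group
generated by $g\in\GL(n,\C)$. Let $D$ be the group of invertible diagonal
matrices. For $e\in\Z^n$ we have the character $\chi_e$ of $D$ and its
differential,
$$\chi_e(\diag(a_1,\ldots,a_n))=\prod_i a_i^{e_i},\qquad
d\chi_e(\diag(b_1,\ldots,b_n))=\sum_i e_ib_i,$$
and $\Lie(\ker\chi_e)=\ker d\chi_e$. We use the following facts.

\begin{itemize}
\item[(A)] For algebraic groups $H_1,H_2$ we have
$\Lie(H_1\cap H_2)=\Lie(H_1)\cap\Lie(H_2)$. In particular,
$H_1^\circ\subset H_2$ if and only if $\Lie(H_1)\subset\Lie(H_2)$, and a
connected algebraic group is determined by its Lie algebra
(\cite[\S 7.1]{borel}).
\item[(B)] A subalgebra generated by algebraic subalgebras is algebraic
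(\cite[Corollary 7.7]{borel}).
\item[(C)] If $g=su$ is the Jordan decomposition of an element of an algebraic
group, with $s$ semisimple and $u$ unipotent, then $s$ and $u$ lie in that
group (\cite[Theorem 4.4]{borel}). The group $G(u)$ is connected, with Lie
algebra $\C\log(u)$ (\cite[Proposition 4.3.10]{gra16}).
\item[(D)] An algebraic subgroup of $D$ is the intersection of the kernels of
the $\chi_e$ that are trivial on it (\cite[Proposition 8.2]{borel}).
\end{itemize}

\section{Testing membership}\label{sec:in}

Let $H$ be a connected algebraic group, given by a basis of $\h=\Lie(H)$. We
recall from \cite{graaf} how to decide whether a matrix $g=su$ lies in $H$. All
entries are assumed to be algebraic numbers. By (A) and (C), $g\in H$ if and
only if $\log(u)\in\h$ and $s\in H$. So we only need to deal with $s$. (If $s$
does not normalize $\h$ then it can be rejected at once.)

Let $Z$ be the identity component of the centralizer of $s$ in $H$. By (A) its
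Lie algebra is $\{x\in\h\mid sx=xs\}$. We compute a Cartan subalgebra $\mf{c}$
of this algebra (\cite[\S 3.2]{gra6}). Then $\mf{c}=\Lie(T\times U)$, where $T$
is a maximal torus of $Z$ and $U$ is unipotent
(\cite[Proposition 29.2.5]{tauvelyu}, \cite[Theorem 12.1]{borel}). So
$\ttt=\Lie(T)$ is spanned by the semisimple parts of a basis of $\mf{c}$.

\begin{lemma}\label{lem:in}
If $s\in H$ then $s\in T$.
\end{lemma}

\begin{proof}
A semisimple element of a connected algebraic group lies in a torus of that
group (\cite[Theorem 11.10]{borel}). Let $T_1\subset H$ be a torus containing
$s$; then $T_1\subset Z$. The maximal tori of $Z$ are conjugate
(\cite[Corollary 11.3]{borel}), so $zT_1z^{-1}\subset T$ for some $z\in Z$.
Hence $s=zsz^{-1}\in T$.
\end{proof}

Since $T\subset H$, it remains to test whether $s\in T$. We diagonalize $s$ and
$\ttt$ simultaneously. By (A) we then have $T\subset D$, and $\chi_e$ is trivial
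on $T$ exactly when $d\chi_e(\ttt)=0$. These $e$ form a lattice, a basis of
which is found by solving linear equations over $\Z$. By (D), $s\in T$ if and
only if $\chi_e(s)=1$ for all $e$ in this basis.

\section{Computing with the group $G(g)$}\label{sec:cyc}

For unipotent $u$ the Lie algebra of $G(u)$ is given by (C). A semisimple $s$
we may take to be diagonal. Then by (A) and (D), $\Lie(G(s))$ is the
intersection of the kernels of the $d\chi_e$, where $e$ runs through the
lattice $\{e\in\Z^n\mid\chi_e(s)=1\}$. If the entries of $s$ are algebraic
numbers, then Ge's algorithm \cite{ge} computes a basis of this lattice.

The next lemma is the only arithmetic in the proof of the main theorem.

\begin{lemma}\label{lem:N}
For every finitely generated field $K\subset\C$ there is an integer $N\geq 2$
with the following property. If $a=su\in\GL(n,K)$, and $H$ is an algebraic group
whose Lie algebra contains $\Lie(G(s))$ and $\Lie(G(u))$, then $a^N\in H$.
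\end{lemma}

\begin{proof}
The field $K$ has finite degree $d$ over a purely transcendental extension $F$
of $\Q$ (for a number field, $F=\Q$). A root of unity of order $m$ has degree
$\varphi(m)$ over $\Q$, and hence over $F$. Let $N$ be the least common multiple
of the finitely many $m$ with $\varphi(m)\leq d\cdot n!$.

The eigenvalues of $a$ generate an extension $L$ of $K$ of degree at most $n!$,
so every root of unity in $L$ has order dividing $N$. Choose a basis of $\C^n$
in which $s$ is diagonal, and let $\chi_e$ be trivial on $G(s)^\circ$. Some
positive power of $s$ lies in $G(s)^\circ$, so $\chi_e(s)$ is a root of unity.
It lies in $L$, whence $\chi_e(s^N)=1$. By (D) we get $s^N\in G(s)^\circ$. By
(A) and (C), $H$ contains $G(s)^\circ$ and $u$. So $a^N=s^Nu^N\in H$.
\end{proof}

\section{Computing the closure}\label{sec:main}

Let $G$ be the Zariski closure of the group generated by
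$g_1,\ldots,g_r\in\GL(n,\C)$, where $r\geq 1$, and set $\g=\Lie(G)$. To carry
out the individual steps below with the methods of Sections \ref{sec:in} and
\ref{sec:cyc}, we assume that the entries of the $g_i$ lie in a number field.
This assumption plays no other role.

De Graaf's algorithm starts with the set $A$ of semisimple and unipotent parts
of the $g_i$, and runs as follows. A {\em product} always means a product of
one or more elements of $A$.

\begin{enumerate}
\item Take for $\hat\g$ the subalgebra generated by the $\Lie(G(g))$, $g\in A$.
\item As long as some $g\in A$ does not normalize $\hat\g$, enlarge $\hat\g$ to
the subalgebra generated by $\hat\g\cup g\hat\g g^{-1}$.
\item Write $\hG$ for the connected algebraic group with $\Lie(\hG)=\hat\g$,
and start with an empty set $C$. For $l=1,2,\ldots$ go through the products
$a=su$ of length $l$, omitting repetitions.
\begin{enumerate}
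\item If $a\in\hG b$ for some $b\in C$, pass to the next product.
\item Otherwise, if $\Lie(G(s))+\Lie(G(u))\not\subset\hat\g$, put $s$ and $u$
into $A$ and go back to Step 1.
\item Otherwise put $a$ into $C$.
\item When all products of length $l$ have been treated, halt with output
$\hat\g$, $C$ if none of them was put into $C$.
\end{enumerate}
\end{enumerate}

\begin{theorem}[{\cite[Theorem 5.1]{graaf}}]\label{thm:main}
This algorithm halts. Its output satisfies $\hat\g=\g$, and every component of
$G$ contains exactly one element of $C$.
\end{theorem}

\begin{proof}
By (C), the set $A$ always lies in $G$ and generates a dense subgroup. Step 2
ends for reasons of dimension. It yields the smallest subalgebra that is
normalized by $A$ and contains $\Lie(G(g))$ for all $g\in A$. This subalgebra
lies in $\g$, is algebraic by (B), and grows strictly after each return to Step
1. So there is a last pass through Step 3, and from now on we consider only
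that pass. By (A), $\hG$ lies in $G$ and is normalized by $A$. Let $C$ consist
of all elements that are ever put into it during this pass (possibly infinitely
many), and set $\Gamma=\hG C$.

Every product lies in $\Gamma$. If the pass does not halt this is clear from
Steps 3(a) and 3(c). If it halts at length $l$, then $\Gamma$ contains the
products of length at most $l$, while $C$ consists of products of length less
than $l$. So $A\subset\Gamma$ and $\Gamma A=\hG CA\subset\Gamma$, which again
gives the claim. As products normalize $\hG$, it follows that $\Gamma$ is closed
under multiplication.

Take $N$ from Lemma \ref{lem:N}, for the field generated by the entries of the
elements of $A$. Each $c\in C$ has passed the test in Step 3(b), so
$c^N\in\hG$. Since $c$ normalizes $\hG$, we get
\begin{equation}\label{eq:N}
g^N\in\hG
\end{equation}
for all $g\in\Gamma$. In particular $g^{-1}=g^{-N}g^{N-1}\in\Gamma$. Thus
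$\Gamma$ is a subgroup of $G$ containing $A$, and so it is dense in $G$. But
\eqref{eq:N} is a closed condition on $g$. Therefore $g\mapsto g^N$ is a
morphism of varieties from $G$ to $\hG$. Its differential at the identity is
$x\mapsto Nx$, so $\g=N\g\subset\hat\g$. Hence $\hat\g=\g$ and $\hG=G^\circ$.

By Step 3(a) the elements of $C$ now lie in distinct components of $G$. So $C$
is finite, and the algorithm halts in Step 3(d). Finally, $G^\circ C=\Gamma$ is
closed and dense in $G$, so $C$ meets every component.
\end{proof}

\section{Examples and remarks}\label{sec:exa}

Consider the involutions
$$g_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
g_2=\begin{pmatrix}0&2\\ \tfrac12&0\end{pmatrix}.$$
For $K=\Q$ and $n=2$ the proof of Lemma \ref{lem:N} gives $N=12$. In the first
pass $\hG$ is trivial, and \eqref{eq:N} holds for $g_1$ and $g_2$. It fails for
$g_1g_2=\diag(\tfrac12,2)$, and this product or its inverse causes a return to
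Step 1. In the second pass $\hG=\{\diag(t,t^{-1})\mid t\neq 0\}$, and the
algorithm halts with $G=\hG\cup\hG g_1$. The integer $N$ occurs only in the
proof; the algorithm never computes it.

Some arithmetic input such as Lemma \ref{lem:N} is necessary. Indeed, the roots
of unity form a dense subgroup of $\GL(1,\C)$, although $\Lie(G(g))=0$ for each
of them. No single $N$ satisfies \eqref{eq:N} for this subgroup and $\hG=1$.

Finally, as a statement about Steps 1--3, Theorem \ref{thm:main} has been proved
for arbitrary $g_1,\ldots,g_r\in\GL(n,\C)$. If these generate a periodic group,
then $\hat\g=0$ throughout, and the theorem says that $G=C$ is finite. So
Schur's theorem, on which the earlier proof depends, comes out as a special
case.

\end{document}
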